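\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\leW}{\preceq_W}
\newcommand{\leu}{\preceq_u}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Lusztig's map reverses the partial orders]{A uniform proof that Lusztig's map reverses the partial order on elliptic conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

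\begin{abstract}
Lusztig's map sends elliptic conjugacy classes of a Weyl group to unipotent classes. Adams, He and Nie proved that it is an order-reversing embedding, by explicit calculation for the classical groups and by computer for the exceptional ones. We prove their theorem by one argument that covers all types, all characteristics and the twisted case. It rests on curve shortening in the reflection representation and on the connectedness of ample divisors.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Lusztig's map}
Let $G$ be a reductive group over an algebraically closed field, with Borel subgroup $B$ and Weyl group $W$. If $w$ has minimal length in its conjugacy class $\CC$, then among the unipotent classes that meet $BwB$ there is a smallest one, $\Phi(\CC)$. This is due to Lusztig, for connected groups in \cite{L1} and for disconnected groups in \cite{L3}.

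Unipotent classes are ordered by inclusion of closures, written $\leu$. Elliptic classes of $W$ carry an order $\leW$, which He \cite{He07} defined from the Bruhat order on their minimal length elements. Dudas, He and Michel conjectured the following statement, and Adams, He and Nie \cite{AHN} proved it, including its twisted form.

\begin{theorem}\label{t:intro}
For elliptic classes $\CC$ and $\CC'$, the relations $\CC'\leW\CC$ and $\Phi(\CC)\leu\Phi(\CC')$ are equivalent.
\end{theorem}

The proof in \cite{AHN}, the only one we know of, computes both orders and compares the results. For classical groups it uses the explicit formulas for $\Phi$, Spaltenstein's closure relations in characteristic $2$, his comparison with characteristic $0$, and separate Bruhat order calculations in types $B/C$, $D$ and ${}^2A$. The seven exceptional types are checked by computer.

Our proof needs no classification, table or computer. About $\Phi$ we use only its defining property and the formula $\operatorname{codim}\Phi(\CC)=\ell(w)$. Lusztig established these two facts case by case, and we quote them as Theorem \ref{t:lusztig}. The injectivity of $\Phi$ on elliptic classes is not used, and comes out as a consequence.

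\subsection{The strategy}
Fix $\CC'$. Consider the pairs $(g,B')$, where $g$ is in the closure of $\Phi(\CC')$ and $B'$ is a Borel subgroup, and stratify them by the relative position of $B'$ and $gB'g^{-1}$. The hard half of the theorem says that a nonempty stratum indexed by a minimal length elliptic element lies above a stratum indexed by an element of $\CC'$. We prove this for every stratum that has a semistable point in the sense of geometric invariant theory.

The proof is by induction on the length, and for this we allow chains of Borel subgroups in place of $B'$. In a smallest counterexample, the boundary of a stratum falls into two disjoint parts in the projective quotient. This situation persists when a boundary divisor is subtracted from the polarization. We encode the polarization as a polygon in the reflection representation. Shortening the polygon subtracts a boundary divisor, and repeated shortening shows that the polarization is itself supported on the boundary. Since ample divisors are connected, we get a contradiction.

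Section \ref{s:chains} reduces the theorem to two propositions, which are proved in Sections \ref{s:polygons} and \ref{s:proof}.

\subsection{Related work}
Several ingredients have been used before. Our shortening is Birkhoff's process \cite{Bi}, and is a discrete form of the gradient flow with which He and Nie \cite{HN} studied minimal length elements. Its effect on Borel subgroups is the reduction method of Deligne and Lusztig \cite{DL}. Ample line bundles supported on the boundary occur in their affineness criterion \cite[\S9]{DL}, which was applied to minimal length elements in \cite{OR,He08}. Proposition \ref{p:minimal} is close to Lusztig's theorem \cite[Theorem 0.3]{L4} that the corresponding varieties are affine with finite isotropy groups. The easy half of Theorem \ref{t:intro} comes from transversality, in the spirit of the slices of He and Lusztig \cite{HL} and Duan \cite{Du}. We vary the polarization as in \cite{DH,Th}.

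\section{Main result}

\subsection{Preliminaries}
We work over an algebraically closed field of arbitrary characteristic. Let $G$ be an affine algebraic group with $G^0$ reductive, and let $D$ be a component of $G$ that contains unipotent elements. Fix a Borel subgroup $B$ of $G^0$ and a maximal torus $T\subset B$. Put $W^0=N_{G^0}(T)/T$ and $W^D=(N_G(T)\cap D)/T$. Then $W^D=W^0\e$, where $\e$ normalizes $B$. We transfer the length $\ell$ and the Bruhat order from $W^0$ to $W^D$ by $x\mapsto x\e$.

A $W^0$-conjugacy class in $W^D$, or an element of it, is \emph{elliptic} if the class misses $W^0_J\e$ for every proper $\e$-stable set $J$ of simple reflections. We write $[W^D_e]$ for the set of elliptic classes, $\CC_{\min}$ for the set of shortest elements of a class $\CC$, and $[D_u]$ for the set of unipotent $G^0$-classes in $D$.

\begin{theorem}[{\cite[1.2(a), Theorems 1.3(a) and 1.14]{L3}}]\label{t:lusztig}
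For $\CC\in[W^D_e]$ there is a class $\Phi(\CC)\in[D_u]$ such that, for every $w\in\CC_{\min}$:
\begin{enumerate}
\item $\Phi(\CC)$ meets $BwB$, and lies in the closure of every unipotent class that meets $BwB$;
\item if $G^0$ is semisimple, then $\dim\Phi(\CC)=\dim G^0-\ell(w)$.
\end{enumerate}
\end{theorem}

\subsection{Partial orders}
For $\gamma,\gamma'\in[D_u]$, the relation $\gamma\leu\gamma'$ means $\gamma\subset\overline{\gamma'}$. For $\CC,\CC'\in[W^D_e]$, the relation $\CC'\leW\CC$ means that $w'\le w$ for some $w\in\CC_{\min}$ and $w'\in\CC'_{\min}$. Here is the precise form of Theorem \ref{t:intro}.

\begin{theorem}\label{main}
Let $\CC,\CC'\in[W^D_e]$ and $w\in\CC_{\min}$. Then $\Phi(\CC)\leu\Phi(\CC')$ if and only if $w'\le w$ for some $w'\in\CC'_{\min}$. Thus $\Phi$ is an order-reversing isomorphism from $[W^D_e]$ onto its image in $[D_u]$.
\end{theorem}

\subsection{Reduction to semisimple groups}
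Dividing $G$ by the connected centre of $G^0$ changes neither of the two posets nor the map $\Phi$, see \cite[1.6]{L3}. So we assume that $G^0$ is semisimple and nontrivial.

Let $V=X^*(T)\otimes\BQ$. The positive roots are those of $B$, and $V^+$ is the open dominant chamber. An element of $W^D$ is elliptic if and only if it fixes no nonzero vector of $V$ \cite[Lemma 7.2]{He07}.

\section{Chains of Borel subgroups}\label{s:chains}

From now on $\CC'\in[W^D_e]$ is fixed, and $d$ is the length of the elements of $\CC'_{\min}$. Let $\Gamma$ be the normalization of the closure of $\Phi(\CC')$. It is an affine $G^0$-variety of dimension $\dim G^0-d$ with a dense orbit. We use the same letter for a point of $\Gamma$ and its image in $D$.

\subsection{Types}
Let $\CB$ be the variety of Borel subgroups of $G^0$. For $x\in W^0$, let $\CO_x\subset\CB\times\CB$ be the set of pairs in relative position $\pos=x$. For $k\ge1$ put
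\[
X_k=\Gamma\times\CB^k,
\]
with $G^0$ acting by conjugation. Given a point $(g,B_1,\dots,B_k)$, set $B_{k+1}=gB_1g^{-1}$. The \emph{type} of the point is $\bx=(x_1,\dots,x_k)$, where $x_i=\pos(B_i,B_{i+1})$. The \emph{length} and the \emph{product} of a type are
\[
\ell(\bx)=\sum_i\ell(x_i),\qquad [\bx]=x_1\cdots x_k\e\in W^D .
\]
Types are ordered componentwise, and $X_{\le\bx}$ is the closed set of points of type $\le\bx$. Note that $(g,B)\in X_1$ has type $x$ exactly when $g\in Bx\e B$.

A type $\bx$ is \emph{minimal} if $[\bx]$ is elliptic and $\ell(\bx)$ is the minimal length in the class of $[\bx]$. An \emph{anchor} is a point whose type has length $d$ and product in $\CC'$.

\subsection{Semistable points}\label{ss:git}
We recall what we need from geometric invariant theory \cite{MFK}. For $\lambda\in V$, let $\CL(\lambda)$ be the equivariant $\BQ$-line bundle on $\CB$, with the sign that makes it ample for $\lambda\in V^+$. A \emph{weight} $\theta=(\lambda_1,\dots,\lambda_k)\in V^k$ gives a bundle $\CL(\lambda_1)\boxtimes\dots\boxtimes\CL(\lambda_k)$ on $X_k$. It is ample for $\theta$ in $\Theta_k=(V^+)^k$. By a \emph{section of weight $\theta$} we mean a $G^0$-invariant section of a positive multiple of this bundle.

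Let $Y\subset X_k$ be closed and $G^0$-stable, and let $\theta\in\Theta_k$. The semistable locus $Y^{ss}(\theta)$ consists of the points where some section of weight $\theta$ on $Y$ is nonzero. It has a good quotient
\[
Y^{ss}(\theta)\longrightarrow M_Y(\theta),
\]
which is projective because $\Gamma$ has a dense orbit. Disjoint closed $G^0$-stable subsets have disjoint closed images. Every section of weight $\theta$ has a power that comes from a section of an ample line bundle on $M_Y(\theta)$. We call a point \emph{semistable} if it is $\theta$-semistable for some $\theta\in\Theta_k$.

Let $\eta$ be a cocharacter of $G^0$, with parabolic subgroup $P_\eta$, and let $B'\in\CB$. Conjugate $\eta$ into $B'$ by an element of $P_\eta$, and then into $T$ by an element of $G^0$ that takes $B'$ to $B$. The result $\eta_{B'}\in X_*(T)$ does not depend on the choices. The Hilbert--Mumford criterion (\cite[Theorem 1.4]{Ke}, applied to the affine cone) says that $(g,B_1,\dots,B_k)\in Y$ is $\theta$-semistable if and only if
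\begin{equation}\label{e:HM}
\mu_\eta(\theta):=\sum_i\<\lambda_i,\eta_{B_i}\>\le0
\end{equation}
for every $\eta\ne0$ such that $\lim_{z\to0}\eta(z)g\eta(z)^{-1}$ exists. If all these inequalities are strict, the point is stable: its stabilizer is finite and its orbit is closed in $Y^{ss}(\theta)$. In particular, semistability does not depend on $Y$.

Only finitely many linear forms are needed in \eqref{e:HM}. To see this, conjugate so that $\eta$ is a dominant cocharacter of $T$. The limit exists if and only if $\e\eta=\eta$ and $g\in P_\eta\e$. In that case $\eta$ is a positive combination of certain sums $\omega$ of $\e$-orbits of fundamental coweights. The limit exists for these $\omega$ too, and $\mu_\eta$ is the same combination of the $\mu_\omega$. So the semistable locus depends only on the signs of the forms
\[
\theta\longmapsto\sum_i\<\lambda_i,u_i\omega\>\qquad(u_1,\dots,u_k\in W^0),
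\]
where $\omega$ runs over the orbit sums. We call $\theta$ \emph{generic} if none of them vanishes at $\theta$. We conclude:
\begin{enumerate}
\item[(a)] $Y^{ss}(\theta')\subset Y^{ss}(\theta)$ for all $\theta'$ close to $\theta$.
\item[(b)] A segment in $\Theta_k$ is cut by finitely many rational points into open intervals on which $Y^{ss}$ is constant.
\item[(c)] If $\theta$ is generic, every $\theta$-semistable point is stable.
\end{enumerate}

\subsection{Transversal points}
Let $\mathfrak g$ be the Lie algebra of $G^0$. A point $(g,B_1,\dots,B_k)$ is \emph{transversal} if no nonzero $\xi\in\mathfrak g^*$ is fixed by $g$ and vanishes on the Lie algebras of all the $B_i$. This is an open condition.

\begin{lemma}\label{l:trans}
\begin{enumerate}
\item Every semistable point is transversal.
\item The transversal locus of $X_{\le\bx}$ is normal, of pure dimension $\dim\Gamma+\ell(\bx)$, and the points of type $\bx$ are dense in it.
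\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a nonzero $\xi$ as above exists. For any maximal torus of $B_i$, the weights of $\xi$ are roots of $B_i$. In particular $\xi$ is an unstable vector. Fix a rational inner product on $V$ invariant under $W^0$ and $\e$. By Kempf's theorem \cite[Theorems 2.2 and 3.4]{Ke}, the optimal primitive cocharacters for $\xi$ have a common parabolic subgroup $P$ and form one $P$-conjugacy class. Each maximal torus of $P$ contains one of them, and it points towards the shortest vector in the convex hull of the weights of $\xi$.

Let $\eta$ be optimal. As $g$ fixes $\xi$, the cocharacter $g\eta g^{-1}$ is optimal too. So $g$ is the product of an element of $P$ and an element centralizing $\eta$, and $\lim_{z\to0}\eta(z)g\eta(z)^{-1}$ exists. Using a maximal torus in $P\cap B_i$, we see that $\eta_{B_i}$ is a nonzero nonnegative combination of positive coroots. Hence $\mu_\eta(\theta)>0$ for all $\theta\in\Theta_k$, and the point is not semistable.

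(2) Consider the morphism of smooth $\Gamma$-schemes
\[
(G^0)^k\times X_k\longrightarrow\Gamma\times(\CB\times\CB)^k
\]
whose $i$-th component in $\CB\times\CB$ is $(h_iB_ih_i^{-1},h_iB_{i+1}h_i^{-1})$. Take its differential relative to $\Gamma$ at a point with all $h_i=1$. A covector on the target is a family $(\xi_i,\xi_i')$ in $\mathfrak g^*$, with $\xi_i$ vanishing on $\operatorname{Lie}B_i$ and $\xi'_i$ on $\operatorname{Lie}B_{i+1}$. It kills the directions of the $h_i$ if and only if $\xi_i'=-\xi_i$. It then kills the directions of the $B_i$ if and only if $\xi_1=\dots=\xi_k=g\xi_1$. So the morphism is smooth over the transversal locus of $X_k$, for $h_i=1$ and hence, by equivariance, for all $h_i$.

The preimage of $\Gamma\times\prod_i\overline{\CO}_{x_i}$ is $(G^0)^k\times X_{\le\bx}$. The varieties $\overline{\CO}_{x_i}$ are normal, because Schubert varieties are \cite[Theorem 3.2.2]{BK}. Smooth pullback preserves normality, codimension and density of open sets, and (2) follows.
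\end{proof}

A \emph{piece} of type $\bx$ is an irreducible component $Y$ of $X_{\le\bx}$ that contains a transversal point. Its \emph{length} is $\ell(\bx)$, and its \emph{boundary} $\partial Y$ is the set of its points of type $\ne\bx$. A piece properly contained in $Y$ lies in $\partial Y$ and has smaller length. A piece is \emph{anchored} if it contains an anchor.

By Lemma \ref{l:trans}(2), a transversal point $p$ of $X_{\le\bx}$ lies on exactly one component of $X_{\le\bx}$. Let $Z_p$ be the piece through $p$ that has the same type as $p$. Then \emph{$Z_p$ is contained in every piece through $p$}.

\subsection{Proof of the main theorem}
We need the following two results.

\begin{proposition}\label{p:minimal}
A point of $X_k$ of minimal type is $\theta$-semistable for every $\theta\in\Theta_k$. In particular this holds for anchors, and anchors are transversal.
\end{proposition}

\begin{proposition}\label{p:key}
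Let $Z\subset Y$ be pieces. If $Y$ is anchored and $Z$ has a semistable point, then $Z$ is anchored.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Write $w=x\e$. By Theorem \ref{t:lusztig}(1), we have $\Phi(\CC)\leu\Phi(\CC')$ if and only if $X_1$ has a point of type $x$. By the same result, $X_1$ has an anchor of type $x'$ whenever $x'\e\in\CC'_{\min}$.

Suppose that $x'\le x$ for such an $x'$. The anchor is a transversal point of $X_{\le x}$. By Lemma \ref{l:trans}(2), there is a point of type $x$.

Conversely, let $p\in X_1$ have type $x$. It is semistable by Proposition \ref{p:minimal}. The irreducible variety $X_1$ is itself an anchored piece, whose type is the longest element of $W^0$. By Proposition \ref{p:key}, $Z_p$ contains an anchor. The type $x'$ of this anchor satisfies $x'\le x$ and $x'\e\in\CC'_{\min}$.

Finally, if $\Phi(\CC)=\Phi(\CC')$, then $\CC'\leW\CC\leW\CC'$, and comparing lengths gives $\CC=\CC'$.
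\end{proof}

\section{Polygons}\label{s:polygons}

\subsection{Boundary weights}
Let $w\in W^D$. A \emph{$w$-polygon} with $k$ sides is a sequence $v=(v_i)_{i\in\BZ}$ in $V$ such that $v_{i+k}=wv_i$. These sequences form a vector space, on which the shift $(\Sigma v)_i=v_{i+1}$ has finite order.

The polygon is \emph{regular} if no $v_i$ lies on a root hyperplane. We then write $v_i=u_i\lambda_i$ with $u_i\in W^0$ and $\lambda_i\in V^+$, so that $u_{i+k}=wu_i\e^{-1}$. The \emph{type} of $v$ is $\bx=(u_i^{-1}u_{i+1})_{1\le i\le k}$, its \emph{length} is $\ell(\bx)$, and its \emph{weight} is $(\lambda_1,\dots,\lambda_k)$. We have $[\bx]=u_1^{-1}wu_1$. Any type, together with any weight in $\Theta_k$, comes from a polygon with $u_1=1$. A regular polygon is \emph{generic} if its weight is generic. This excludes finitely many hyperplanes in the space of $w$-polygons.

A \emph{crossing} of $v$ is a pair $(i,\alpha)$, with $\alpha$ a root, such that
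\[
\<v_i,\alpha^\vee\>>0>\<v_{i+1},\alpha^\vee\>.
\]
The number of crossings with first entry $i$ is $\ell(u_i^{-1}u_{i+1})$.

We call $\beta\in V^k$ a \emph{boundary weight} for $\bx$ if $X_{\le\bx}$ has a section of weight $\beta$ that vanishes exactly at the points of type $\ne\bx$. Positive multiples of $\beta$ are then boundary weights too.

\begin{lemma}\label{l:boundary}
Let $v$ be a regular $w$-polygon of type $\bx$. Let $q$ be a $w$-polygon with $k$ sides such that $\<q_i,\alpha^\vee\>>0$ for every crossing $(i,\alpha)$ of $v$. Then $\bigl(u_i^{-1}(q_i-q_{i-1})\bigr)_{1\le i\le k}$ is a boundary weight for $\bx$. In particular, taking $q=v$, every type has a boundary weight.
\end{lemma}

\begin{proof}
We use Chevalley's formula \cite{Ch}. For $x\in W^0$ and integral $\nu$, the bundle $\CL(\nu)\boxtimes\CL(-x^{-1}\nu)$ has an invariant nowhere vanishing section on $\CO_x$. The complement of $\CO_x$ in $\overline\CO_x$ is a union of divisors $\overline\CO_{s_\alpha x}$, where $\alpha>0$ and $x^{-1}\alpha<0$. The section has order $\<\nu,\alpha^\vee\>$ along such a divisor.

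After scaling $q$, apply this to $x=x_i$ and $\nu=u_i^{-1}q_i$, for which $x^{-1}\nu=u_{i+1}^{-1}q_i$. All the orders are positive. So the section extends to the normal variety $\overline\CO_{x_i}$ and vanishes exactly outside $\CO_{x_i}$. Pull these $k$ sections back along $(B_i,B_{i+1})$ and multiply them. The product has the stated weight, because $\CL(\e\lambda)$ at $gB_1g^{-1}$ is equivariantly isomorphic to $\CL(\lambda)$ at $B_1$, and $\e^{-1}u_{k+1}^{-1}q_k=u_1^{-1}q_0$.
\end{proof}

\subsection{Shortening}\label{ss:short}
A \emph{shortening} of a regular polygon $v$ is a regular polygon
\[
v'=(1-t)v+t\,\Sigma v,\qquad t\in[\tfrac13,\tfrac23]\cap\BQ .
\]
All but finitely many $t$ give a regular $v'$, and a generic one if $v$ is generic. Let $(\lambda'_1,\dots,\lambda'_k)$ be the weight of $v'$.

The interleaved sequence $\tilde v=(\dots,v_i,v_i',v_{i+1},\dots)$ is a $w$-polygon with $2k$ sides. Write its type as $\by=(a_1,b_1,\dots,a_k,b_k)$, and put $a_{k+1}=\e a_1\e^{-1}$. Then $v$ has type $(a_ib_i)_i$ and $v'$ has type $(b_ia_{i+1})_i$. Since $v_i'$ lies on the segment $[v_i,v_{i+1}]$, we have $\ell(a_ib_i)=\ell(a_i)+\ell(b_i)$. So $\tilde v$ has the same length as $v$, and $v'$ is no longer. Moreover,
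\begin{equation}\label{e:subtract}
(\lambda_1,-\lambda'_1,\dots,\lambda_k,-\lambda'_k)\ \text{ is a boundary weight for }\by .
\end{equation}
This is Lemma \ref{l:boundary} for $\tilde v$, with $q$ equal to $(1-t)v_i$ at the index of $v_i$, and to $-tv_{i+1}$ at the index of $v_i'$.

Let $\bar v$ be the mean of the $v_i$ over a full period of $\Sigma$. It is fixed by $w$.

\begin{lemma}\label{l:limit}
Let $v=v^{(0)},v^{(1)},\dots$ be successive shortenings of a regular $w$-polygon.
\begin{enumerate}
\item If $\bar v\ne0$ and $m$ is large, then no type less than or equal to that of $v^{(m)}$ has elliptic product.
\item If $w$ is elliptic and all the $v^{(m)}$ have the same length, then the weight of $v$ is a boundary weight for the type of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an eigenvalue $\zeta\ne1$ of $\Sigma$, the number $|1-t+t\zeta|$ is less than $1$, uniformly in $t\in[\frac13,\frac23]$. Hence $v_i^{(m)}\to\bar v$, uniformly in $i$.

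(1) For large $m$, the closed chamber of each $v_i^{(m)}$ contains $\bar v$. With $u_i$ and $x_i$ now attached to $v^{(m)}$, the vectors $u_i^{-1}\bar v$ are all equal to one dominant vector $\lambda\ne0$. It is fixed by each $x_i=u_i^{-1}u_{i+1}$ and by $\e=u_{k+1}^{-1}wu_1$. Its stabilizer in $W^0$ is a standard parabolic subgroup, and so contains every element $\le x_i$. Thus $[\by]$ fixes $\lambda$ for every type $\by\le(x_1,\dots,x_k)$.

(2) As $w$ is elliptic, $\bar v=0$ and $1-\Sigma^{-1}$ is invertible. Put $q=(1-\Sigma^{-1})^{-1}v$, so that $v_i=q_i-q_{i-1}$. Call $\<q_i,\alpha^\vee\>$ the \emph{value} of a crossing $(i,\alpha)$. By Lemma \ref{l:boundary}, it suffices to show that all values are positive.

The polygon attached in the same way to $v'=v^{(1)}$ is $q'=(1-t)q+t\Sigma q$. It satisfies
\[
q'_{i-1}=q_i-(1-t)v_i,\qquad q'_i=q_i+tv_{i+1}.
\]
Let $(i,\alpha)$ be a crossing of $v$. As $v'$ and $\tilde v$ have the same length, no root hyperplane is crossed twice by a path $v'_{j-1},v_j,v'_j$. So if $\<v'_i,\alpha^\vee\><0$, then $(i-1,\alpha)$ is a crossing of $v'$. If $\<v'_i,\alpha^\vee\>>0$, then $(i,\alpha)$ is a crossing of $v'$. In both cases the displayed formulas show that the new crossing has strictly smaller value. Repeating this gives a strictly decreasing sequence of values. It tends to $0$, because $v^{(m)}\to0$. So its first term is positive.
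\end{proof}

\begin{proof}[Proof of Proposition \ref{p:minimal}]
Let $\bx$ be minimal, and let $v$ be a polygon of type $\bx$ and weight $\theta$. Shortening preserves the conjugacy class of the product, so it cannot decrease the length. By Lemma \ref{l:limit}(2), $\theta$ is a boundary weight for $\bx$. Thus a section of weight $\theta$ on $X_{\le\bx}$ is nonzero at all points of type $\bx$.
\end{proof}

\section{Proof of Proposition \ref{p:key}}\label{s:proof}

\subsection{Forgetting Borel subgroups}
Let $a*b$ denote the Demazure product of $a,b\in W^0$. We recall three standard facts.
\begin{itemize}
\item We have $\ell(a*b)\le\ell(a)+\ell(b)$. Equality holds if and only if $\ell(ab)=\ell(a)+\ell(b)$, and then $a*b=ab$.
\item Every $y\le a*b$ is a product $a'b'$ with $a'\le a$, $b'\le b$ and $\ell(y)=\ell(a')+\ell(b')$.
\item The set of $B'$ with $\pos(B_1,B')\le a$ and $\pos(B',B_2)\le b$ is nonempty if and only if $\pos(B_1,B_2)\le a*b$, and it is then connected.
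\end{itemize}
(In the last statement the set is a point or a projective line when $b$ is simple. The general case follows by using a reduced word for $b$, since a composite of proper surjections with connected fibres has connected fibres.)

Let $\pi,\pi':X_{2k}\to X_k$ send $(g,B_1,B_1',\dots,B_k,B'_k)$ to $(g,B_1,\dots,B_k)$ and to $(g,B'_1,\dots,B'_k)$, respectively. For $\by=(a_1,b_1,\dots,a_k,b_k)$, put
\[
\pi_*\by=(a_i*b_i)_i,\qquad \pi'_*\by=(b_i*a_{i+1})_i,\qquad\text{where } a_{k+1}=\e a_1\e^{-1}.
\]

\begin{lemma}\label{l:forget}
Let $\rho$ be $\pi$ or $\pi'$, and let $Y$ be a piece of type $\rho_*\by$. The points of $X_{\le\by}$ that lie over transversal points of $Y$ are transversal, and their closure $\tilde Y$ is a piece of type $\by$. We have $\rho(\tilde Y)=Y$, and $\tilde Y$ is anchored if and only if $Y$ is.

Consequently, if a piece $Z$ of type $\by$ has a point with transversal image, then $\rho(Z)$ is a piece of type $\rho_*\by$, and is anchored if and only if $Z$ is.
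\end{lemma}

\begin{proof}
The map $\rho:X_{\le\by}\to X_{\le\rho_*\by}$ is proper and surjective, with connected fibres. The transversal locus of $Y$ is connected, and open in $X_{\le\rho_*\by}$. So its preimage is connected and open in $X_{\le\by}$. This preimage consists of transversal points, by the definition. It is therefore normal, hence irreducible, and its closure is a piece that maps onto $Y$.

In the type of an anchor, lengths add when consecutive entries are multiplied, since otherwise $\CC'$ would have an element of length less than $d$. So $\rho$ sends anchors to anchors. Conversely, an anchor of $Y$ is transversal. By the second fact above, it has a lift to $X_{\le\by}$ whose type has length $d$ and product in $\CC'$. This lift is an anchor of $\tilde Y$.

For the last assertion, take for $Y$ the piece of type $\rho_*\by$ through the given image. Then $Z$ and $\tilde Y$ share a transversal point, so they are equal.
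\end{proof}

\subsection{A smallest counterexample}
Let $Y\subset X_k$ be an anchored piece. Let $\partial_aY$ be the union of the anchored pieces properly contained in $Y$, and let $\partial_uY$ be the union of the unanchored pieces contained in $Y$. Both are closed $G^0$-stable subsets of $\partial Y$. Put
\[
\CT(Y)=\{\theta\in\Theta_k\mid \partial_uY\text{ has a $\theta$-semistable point}\}.
\]
Proposition \ref{p:key} asserts that $\CT(Y)$ is always empty. Suppose that it is not. Let $n$ be the smallest length of an anchored piece $Y$, for any $k$, with $\CT(Y)\ne\emptyset$.

For every anchored piece $Y$ of length $n$ and every $\theta\in\Theta_k$, we have
\begin{equation}\label{e:split}
(\partial Y)^{ss}(\theta)=(\partial_aY)^{ss}(\theta)\ \sqcup\ (\partial_uY)^{ss}(\theta).
\end{equation}
Indeed, a semistable point $p\in\partial Y$ lies in $Z_p\subsetneq Y$, and so in one of the two sets. If $p\in\partial_uY$, then $Z_p$ is unanchored. If $p\in\partial_aY$, then $Z_p$ lies in an anchored piece of length less than $n$, and so is anchored. The two sets are therefore disjoint, and so are their images in $M_Y(\theta)$.

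\begin{lemma}\label{l:persist}
Let $Y$ be an anchored piece of length $n$ and type $\bx$, and let $\theta\in\CT(Y)$.
\begin{enumerate}
\item If $\beta$ is a boundary weight for $\bx$ and $\theta-\beta\in\Theta_k$, then $\theta-\beta\in\CT(Y)$.
\item $\CT(Y)$ contains a nonempty open subset of $\Theta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the following, for any $\theta\in\CT(Y)$ and any $\beta$ as in (1):
\begin{equation}\label{e:claim}
\theta'\in\Theta_k\ \text{ and }\ Y^{ss}(\theta')\subset Y^{ss}(\theta)\cap Y^{ss}(\theta-\beta)\quad\Longrightarrow\quad\theta'\in\CT(Y).
\end{equation}
The open set $Y^{ss}(\theta')$ contains an anchor, so it is dense in $Y$. The induced map of projective varieties $M_Y(\theta')\to M_Y(\theta)$ is therefore surjective. Choose a $\theta$-semistable point $p\in\partial_uY$, and a point $p'\in Y^{ss}(\theta')$ with the same image in $M_Y(\theta)$.

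Some section of weight $\theta-\beta$ is nonzero at $p'$. Some section of weight $\beta$ vanishes exactly on $\partial Y$. A product of suitable powers of the two is a section of weight $\theta$ that vanishes at $p$, and hence at $p'$. So $p'\in\partial Y$. Since $p$ and $p'$ have the same image, \eqref{e:split} gives $p'\in\partial_uY$. This proves \eqref{e:claim}.

(1) Put $\theta_c=\theta-c\beta$. By \S\ref{ss:git}(a) and (b), there is a largest rational $c\in[0,1]$ with $\theta_c\in\CT(Y)$. Suppose that $c<1$, and let $c'$ be slightly larger. Applying \eqref{e:claim} to $\theta_c$, $(c'-c)\beta$ and $\theta'=\theta_{c'}$ gives $\theta_{c'}\in\CT(Y)$, a contradiction.

(2) Take any boundary weight $\beta$ and a small $c>0$. Then $\theta_c\in\CT(Y)$ by (1), and $Y^{ss}(\theta_c)=Y^{ss}(\theta_c-c\beta)$ by \S\ref{ss:git}(b). By \S\ref{ss:git}(a) and \eqref{e:claim}, all $\theta'$ close to $\theta_c$ lie in $\CT(Y)$.
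\end{proof}

Call a generic polygon $v$ \emph{bad} if there is an anchored piece $Y$ of length $n$, of the same type as $v$, such that the weight of $v$ lies in $\CT(Y)$.

\begin{lemma}\label{l:bad}
A generic shortening $v'$ of a bad polygon $v$ is bad.
\end{lemma}

\begin{proof}
Let $\theta,\theta'$ be the weights of $v,v'$, and use the notation of \S\ref{ss:short}. The piece $Y$ has type $\pi_*\by$. Lemma \ref{l:forget} gives an anchored piece $\tilde Y$ over it, of type $\by$ and length $n$. For rational $0<c<1$, put
\[
\tilde\theta_c=\bigl((1-c)\lambda_1,c\lambda'_1,\dots,(1-c)\lambda_k,c\lambda'_k\bigr)\in\Theta_{2k}.
\]
Since $\theta$ is generic, \eqref{e:HM} shows that for $c$ close to $0$, a point is $\tilde\theta_c$-semistable if and only if its image under $\pi$ is $\theta$-semistable. The same holds for $c$ close to $1$, with $\pi'$ and $\theta'$.

Let $p\in\partial_uY$ be $\theta$-semistable. Lift it to a point $\tilde p\in X_{\le\by}$ whose type is sent by $\pi_*$ to the type of $p$. By Lemma \ref{l:forget}, $\tilde p\in\tilde Y$ and $\pi(Z_{\tilde p})=Z_p$, so $Z_{\tilde p}$ is unanchored. Thus $\tilde\theta_c\in\CT(\tilde Y)$ for $c$ close to $0$. By \eqref{e:subtract} and Lemma \ref{l:persist}(1), this also holds for $c$ close to $1$.

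So some unanchored piece $Z\subset\tilde Y$ has a point whose image under $\pi'$ is $\theta'$-semistable. By Lemma \ref{l:forget}, $Y'=\pi'(\tilde Y)$ is an anchored piece of type $\pi'_*\by$, and $\pi'(Z)$ is an unanchored piece in it. Hence $\theta'\in\CT(Y')$. The length of $Y'$ is at most $n$, and so equals $n$. It follows that $\pi'_*\by=(b_ia_{i+1})_i$, which is the type of $v'$.
\end{proof}

\subsection{End of the proof}
Let $Y$ be an anchored piece of length $n$ and type $\bx$ with $\CT(Y)\ne\emptyset$, and put $w=[\bx]$. For $\theta\in\Theta_k$, let $v$ be the $w$-polygon of type $\bx$ and weight $\theta$ with $u_1=1$. The map $\theta\mapsto\bar v$ extends to a linear surjection from $V^k$ onto the fixed space of $w$. By Lemma \ref{l:persist}(2), we can choose a generic $\theta\in\CT(Y)$ such that $\bar v\ne0$ if $w$ is not elliptic.

Shorten $v$ repeatedly, keeping it generic. By Lemma \ref{l:bad}, all the resulting polygons are bad. So each has length $n$, and its type is greater than or equal to the type of an anchor. Lemma \ref{l:limit}(1) now gives $\bar v=0$, and so $w$ is elliptic. By Lemma \ref{l:limit}(2), $\theta$ is a boundary weight for $\bx$.

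The quotient $M=M_Y(\theta)$ is an irreducible normal projective variety. By \S\ref{ss:git}(c) and Lemma \ref{l:trans}(2),
\[
\dim M=\dim Y-\dim G^0=n-d .
\]
This number is even, because all elliptic elements have determinant $(-1)^{\dim V}$ on $V$, while a type of length $m$ has a product of determinant $(-1)^m\det\e$.

As $\theta$ is a boundary weight, the image $H\subset M$ of $(\partial Y)^{ss}(\theta)$ is the zero set of a nonzero section of an ample line bundle. It is nonempty, since $\theta\in\CT(Y)$. Hence $\dim M>0$, and so $\dim M\ge2$. In particular $n>d$, so the anchors of $Y$ lie in $\partial_aY$. They are $\theta$-semistable by Proposition \ref{p:minimal}. By \eqref{e:split}, $H$ is then a disjoint union of two nonempty closed sets.

But on a normal projective variety of dimension at least $2$, the support of an effective ample divisor is connected \cite[Corollary III.7.9]{Ha}. This contradiction proves Proposition \ref{p:key}, and completes the proof of Theorem \ref{main}. \qed

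\end{document}
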